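\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{define}{Definition}
\newtheorem*{restated}{Theorem~\ref{thm:tl}}

\newcommand{\tl}{\mathbf{tl}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\Res}{Res}
\newcommand{\mdim}{\textsc{Metric Dimension}}

\begin{document}

\title{Metric Dimension of Graphs of Bounded Tree-length\\ and Degree: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{metric dimension} of a connected graph is the least number of vertices whose distances tell all vertices of the graph apart. Belmonte, Fomin, Golovach and Ramanujan (2017) proved that computing it is fixed-parameter tractable with respect to the maximum degree plus the tree-length. Their proof rests on an elaborate dynamic program over a nice tree decomposition. We give a short, self-contained proof of their theorem. The algorithm works through the layers of a breadth-first search and has a single rule: among partial solutions that leave the same hitting set instance to the rest of the graph, keep a smallest one. This rule is correct on every connected graph. Tree-length and degree are needed only to count the instances that can be left.
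\end{abstract}

\section{Introduction}

Let $G$ be a connected graph. Two vertices $x,y$ are \emph{resolved} by a vertex $v$ if $\dist(v,x)\neq\dist(v,y)$, and by a set of vertices if some member of the set resolves them. A set that resolves every two distinct vertices is a \emph{resolving set}. Following Slater~\cite{Slater} and Harary and Melter~\cite{HM}, the least size of such a set is called the \emph{metric dimension} of $G$ and is written $\md(G)$. We study the following problem.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\mdim\\
\textbf{Input:} A connected graph $G$ and an integer $k\geq 1$.\\
\textbf{Question:} Does $G$ have a resolving set with at most $k$ vertices?
\end{minipage}}
\medskip

The problem is NP-complete~\cite{GJ,KRR}, so one asks for which parameters $p$ it is \emph{fixed-parameter tractable} (FPT), that is, solvable in time $f(p)\cdot n^{O(1)}$ on $n$-vertex graphs. Hartung and Nichterlein~\cite{HN} showed that it is W[2]-hard for the parameter $k$, while Foucaud et al.~\cite{FMNPV} showed that it is FPT for this parameter on interval graphs. Belmonte, Fomin, Golovach and Ramanujan~\cite{BFGR} extended the latter result to all graphs of bounded tree-length. Their main theorem is the following.

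\begin{theorem}[\cite{BFGR}]\label{thm:tl}
On graphs of maximum degree $\Delta$ and tree-length $\ell$, \mdim{} is FPT with parameter $\Delta+\ell$.
\end{theorem}

Consider the vectors of distances to a resolving set of size $t$. The neighbors of a vertex $v$ have distinct vectors, each differing from that of $v$ by a nonzero element of $\{-1,0,1\}^t$. Hence instances with $\Delta\geq 3^k$ can be rejected, and the theorem has the following consequence, which covers chordal, permutation and AT-free graphs.

\begin{corollary}[\cite{BFGR}]
On graphs of tree-length $\ell$, \mdim{} is FPT with parameter $k+\ell$.
\end{corollary}

Graphs of bounded degree and tree-length have bounded treewidth, but later work showed that this alone does not explain Theorem~\ref{thm:tl}. Bonnet and Purohit~\cite{BP} proved W[1]-hardness for the parameter treewidth, even at constant degree. Li and Pilipczuk~\cite{LP} proved NP-hardness at constant treewidth, and a recent preprint of Benoit~\cite{Benoit} lowers the constant to two. Chakraborty, Ordyniak and Siebertz~\cite{COS} obtained NP-hardness on graphs of treewidth three and tree-length two, together with an FPT algorithm for the parameter bag-connected pathwidth. For chordal graphs, which are the graphs of tree-length at most one, Bousquet, Deschamps and Parreau~\cite{BDP} gave an FPT algorithm parameterized by treewidth. We know of no proof of Theorem~\ref{thm:tl} in full other than the original one.

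In this paper we give a short proof of Theorem~\ref{thm:tl}, with a running time bound of the same doubly exponential form as in~\cite{BFGR}. (The second result of~\cite{BFGR}, on modular-width, is independent and is not treated here.)

Most of the effort in~\cite{BFGR} goes into maintaining tables. An entry records a partial solution on a large piece of a nice tree decomposition, together with sets of distance patterns, called projections, on all bags at the border of that piece and a guess of the projections that will arrive from outside. These data must be transported through introduce, forget and join nodes, and each recurrence must be verified in both directions.

We instead index a partial solution by its \emph{residual}, the family of vertex sets that the rest of the solution still has to hit. The residual is read directly from the distance matrix, so there is nothing to transport. Partial solutions with equal residuals are interchangeable by definition, so correctness takes a few lines. What remains is to show that there are few residuals. For this we cut the graph along the breadth-first layers around one vertex of the solution. Only pairs within a layer then need attention, and depth in the decomposition equals distance from the root in the graph. This also removes the lemmas of~\cite{BFGR} that compare distances in the graph and in the decomposition tree.

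Several ingredients come from earlier work. Rooting the decomposition at a guessed solution vertex and using projections are ideas of~\cite{BFGR}, and the last case in the proof of our Lemma~\ref{lem:classes} is the counterpart of part~ii) of their Locality Lemma. Pairs of distance patterns, which we use in Lemma~\ref{lem:count}, also appear in the tables of~\cite{BDP}. Our decomposition is the \emph{layering partition} of Brandst\"adt, Chepoi and Dragan~\cite{BCD,CD}, and Lemma~\ref{lem:top}~i) is due to Dourisboure and Gavoille~\cite{DG} (see also~\cite{Dragan}). Keeping one partial solution per residual instance is the classical Myhill--Nerode principle (see~\cite{DF}); S{\ae}ther, Telle and Vatshelle~\cite{STV} use a related scheme for satisfiability. Our contribution is the direct bound on the number of residuals, which lets this principle replace the original dynamic program. Apart from one textbook fact on tree decompositions, everything we use is proved below.

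\section{Definitions and preliminaries}

\noindent\textbf{Graphs.}
Throughout, $G$ is a finite, simple, connected graph with vertex set $V$, with $n\geq2$ vertices and maximum degree $\Delta$; the case $n=1$ is trivial. All distances are measured in $G$. At most $(\Delta+1)^r$ vertices lie within distance $r$ of a given vertex. We write $R(x,y)$ for the set of vertices that resolve $x$ and $y$.

\medskip\noindent\textbf{Tree-length.}
A \emph{tree decomposition} of $G$ assigns a \emph{bag} of vertices to each node of a tree, so that the two ends of each edge share a bag and the nodes whose bags contain any given vertex form a nonempty subtree. The \emph{tree-length} $\tl(G)$ is the least $\ell$ for which there is a tree decomposition in which any two vertices sharing a bag are at distance at most $\ell$. We put $\ell=\tl(G)$. Since $G$ has an edge, $\ell\geq1$.

The textbook fact we need is that \emph{if three paths of $G$ pairwise intersect, then in every tree decomposition some bag meets all three}. Indeed, the nodes whose bags meet a given path form a subtree, and pairwise intersecting subtrees of a tree have a common node.

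\medskip\noindent\textbf{Levels and branches.}
Fix a \emph{root} $u\in V$. The \emph{level} of a vertex $v$ is $\lambda(v)=\dist(u,v)$, so $\dist(x,y)\geq|\lambda(x)-\lambda(y)|$ for all $x,y$. A \emph{level pair} is a pair of distinct vertices of equal level. These are exactly the pairs that $u$ fails to resolve. We call $S\subseteq V$ \emph{$u$-resolving} if it resolves all level pairs, or equivalently, if $S\cup\{u\}$ is a resolving set.

For $i\geq0$, a \emph{branch of level $i$} is the vertex set $C$ of a component of the subgraph induced by $\{v\mid\lambda(v)\geq i\}$. Its \emph{top} is $\Top(C)=\{v\in C\mid\lambda(v)=i\}$. Such a branch has two basic properties.
\begin{itemize}
\item[(B1)] Every $v\in C$ is at distance $\lambda(v)-i$ from some vertex of $\Top(C)$.
\item[(B2)] Every path from $C$ to $V\setminus C$ meets $\Top(C)$.
\end{itemize}
For (B1), follow a shortest path from $v$ to $u$ until it reaches level $i$. For (B2), note that an edge leaving $C$ ends at a level less than $i$, and therefore starts at level $i$.

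The tops are nonempty and partition $V$, so there are at most $n$ branches. The set $C\setminus\Top(C)$ is a disjoint union of branches of level $i+1$, called the \emph{children} of $C$. In this way the branches form a tree whose root is $V$, the only branch of level $0$.

\section{\mdim{} parameterized by tree-length and max-degree}

This section contains the proof of Theorem~\ref{thm:tl}. The root $u$ is fixed in the first two subsections. We use three constants that depend only on $\Delta$ and $\ell$:
\[
\beta=(\Delta+1)^{5\ell},\qquad N=\beta\,(3\ell+1)^{\beta},\qquad K=2^{N+N^2}.
\]

\subsection{Properties of branches}

We begin by showing that a branch is small near its top. This is the only place where a tree decomposition appears.

\begin{lemma}\label{lem:top}
Let $C$ be a branch of level $i$. Then
\begin{itemize}
\item[i)] any two vertices of $\Top(C)$ are at distance at most $3\ell$;
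\item[ii)] at most $\beta$ vertices of $C$ have level at most $i+2\ell$. In particular, $|\Top(C)|\leq\beta$ and $C$ has at most $\beta$ children.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x,y\in\Top(C)$. Take a shortest $(u,x)$-path, a shortest $(u,y)$-path and an $(x,y)$-path inside $C$. These paths pairwise intersect, so some bag of a decomposition attaining $\tl(G)$ meets all three, say in $a$, $b$ and $c$ respectively. As $\lambda(c)\geq i$,
\[
\dist(x,a)=i-\lambda(a)\leq\lambda(c)-\lambda(a)\leq\dist(a,c)\leq\ell.
\]
Likewise $\dist(b,y)\leq\ell$. Together with $\dist(a,b)\leq\ell$ this gives i).

By (B1) and i), the vertices counted in ii) all lie within distance $2\ell+3\ell$ of any fixed vertex of $\Top(C)$, so there are at most $\beta$ of them. They include $\Top(C)$ and a vertex of each child.
\end{proof}

\subsection{Projections and residuals}

Next we sort the vertices of a branch into boundedly many classes. Vertices of one class look alike from outside, both as members of a pair to be resolved and as members of a solution.

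\begin{lemma}\label{lem:classes}
Every branch $C$ can be partitioned into at most $N$ classes so that, whenever $v$ and $v'$ lie in the same class,
\begin{itemize}
\item[i)] $\dist(v,x)-\lambda(v)=\dist(v',x)-\lambda(v')$ for all $x\notin C$;
\item[ii)] a level pair that is not contained in $C$ is resolved by $v$ if and only if it is resolved by $v'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $i$ be the level of $C$ and put $j=i+2\ell$. Split $C$ into \emph{blocks}: the single vertices of level less than $j$, and the branches of level $j$ contained in $C$. Every block has a vertex of level at most $j$, so there are at most $\beta$ blocks by Lemma~\ref{lem:top}~ii).

Each vertex of level less than $j$ is a class by itself. Each remaining block $D$ is divided into classes according to the \emph{projection} of its vertices, where the projection of $v\in D$ is the function
\[
\pi_v(z)=\dist(v,z)-(\lambda(v)-j),\qquad z\in\Top(D).
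\]
Its values are nonnegative, and they are at most $3\ell$ by (B1) and Lemma~\ref{lem:top}~i). As $|\Top(D)|\leq\beta$, each block yields at most $(3\ell+1)^\beta$ classes, and there are at most $N$ classes in all.

Let $v\neq v'$ be in one class. Then they lie in a common branch $D\subseteq C$ of level $j$, and $\pi_v=\pi_{v'}$. By (B2), for every $x\notin D$,
\begin{equation}\label{eq:proj}
\dist(v,x)-\lambda(v)=\min_{z\in\Top(D)}\bigl(\pi_v(z)+\dist(z,x)\bigr)-j=\dist(v',x)-\lambda(v').
\end{equation}
This proves i). For ii), let $\{x,y\}$ be a level pair with $y\notin C$. If $x\notin D$, then \eqref{eq:proj} applies to both $x$ and $y$, and subtracting gives
\[
\dist(v,x)-\dist(v,y)=\dist(v',x)-\dist(v',y).
\]
If $x\in D$, then every $w\in D$ resolves $x$ and $y$, because
\[
\dist(w,x)\leq(\lambda(w)-j)+3\ell+(\lambda(x)-j)<(\lambda(w)-i)+(\lambda(y)-i)\leq\dist(w,y).
\]
The first inequality follows from (B1) and Lemma~\ref{lem:top}~i) applied to $D$. The second uses $\lambda(x)=\lambda(y)$ and $2(j-i)=4\ell>3\ell$. The third holds since, by (B2) applied to $C$, every $(w,y)$-path visits level $i$.
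\end{proof}

We now define what a partial solution inside a branch leaves for the outside to do.

\begin{define}
Let $C$ be a branch. The \emph{residual} of a set $W\subseteq C$ is
\[
\Res_C(W)=\bigl\{R(x,y)\setminus C \;\bigm|\; \{x,y\}\text{ is a level pair of $G$ not resolved by }W\bigr\}.
\]
\end{define}

The residual is a set of subsets of $V\setminus C$, possibly including the empty set. It does not record which pairs, or how many, give rise to each member. Directly from the definition, for all $W\subseteq C$ and $Z\subseteq V\setminus C$,
\begin{equation}\label{eq:res}
W\cup Z\text{ is $u$-resolving}\iff Z\text{ meets every member of }\Res_C(W).
\end{equation}
A single residual can be large, but there are only few different ones.

\begin{lemma}[Counting Lemma]\label{lem:count}
For every branch $C$, the subsets of $C$ have at most $K$ distinct residuals.
\end{lemma}

\begin{proof}
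Write $[v]$ for the class of $v\in C$ given by Lemma~\ref{lem:classes}. To each $W\subseteq C$ assign the sets
\begin{align*}
A(W)&=\{[w]\mid w\in W\},\\
B(W)&=\{([x],[y])\mid \{x,y\}\subseteq C\text{ is a level pair not resolved by }W\}.
\end{align*}
There are at most $2^N\cdot2^{N^2}=K$ possibilities for $(A(W),B(W))$, so it suffices to show that these two sets determine the residual. Suppose that $A(W)=A(W')$ and $B(W)=B(W')$, and let $\{x,y\}$ be a level pair not resolved by $W$. By symmetry, we need only show that $R(x,y)\setminus C\in\Res_C(W')$.

If $\{x,y\}\not\subseteq C$, then $W'$ does not resolve this pair either, by Lemma~\ref{lem:classes}~ii), since each vertex of $W'$ shares its class with a vertex of $W$.

If $\{x,y\}\subseteq C$, then there is a level pair $\{x',y'\}\subseteq C$ not resolved by $W'$ with $[x']=[x]$ and $[y']=[y]$. Since $\lambda(x)=\lambda(y)$ and $\lambda(x')=\lambda(y')$, Lemma~\ref{lem:classes}~i) gives
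\[
\dist(x,z)-\dist(y,z)=\dist(x',z)-\dist(y',z)\qquad\text{for all }z\notin C.
\]
Hence $R(x,y)\setminus C=R(x',y')\setminus C\in\Res_C(W')$.
\end{proof}

\subsection{The algorithm}

We can now prove the theorem, which we restate with an explicit running time.

\begin{restated}
A minimum resolving set of a connected $n$-vertex graph of maximum degree $\Delta$ and tree-length $\ell$ can be found in time $2^{2^{(\Delta+1)^{O(\ell)}}}\cdot n^{O(1)}$. In particular, \mdim{} is FPT with parameter $\Delta+\ell$.
\end{restated}

\begin{proof}
Compute all distances in $G$. For each choice of the root $u\in V$, compute the branches and process them, children before parents. For each branch $C$, build a table $\mathcal{T}_u(C)$ of subsets of $C$ by the following rule.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
Let $C_1,\dots,C_t$ be the children of $C$, where $t\geq0$. The \emph{candidates} for $C$ are the sets
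\[
W_0\cup W_1\cup\dots\cup W_t\quad\text{with } W_0\subseteq\Top(C)\text{ and }W_h\in\mathcal{T}_u(C_h)\text{ for }1\leq h\leq t.
\]
Group the candidates $W$ by their residuals $\Res_C(W)$, and let $\mathcal{T}_u(C)$ consist of one smallest candidate from each group.
\end{minipage}}
\medskip

\noindent
Finally, among the sets $W\cup\{u\}$ with $u\in V$ and $W\in\mathcal{T}_u(V)$, output a smallest one that is a resolving set.

\paragraph{Correctness.}
Fix $u$. We claim that, for every branch $C$, \emph{every $u$-resolving set $S$ can be changed inside $C$, without increasing its size, into a $u$-resolving set whose intersection with $C$ belongs to $\mathcal{T}_u(C)$.}

We use induction on $|C|$. Apply the claim to the children of $C$, if there are any, one after another. The children are disjoint, so no step disturbs an earlier one, and afterwards $S\cap C$ is a candidate for $C$. Thus $\mathcal{T}_u(C)$ contains a set $W$ with the same residual as $S\cap C$ and with $|W|\leq|S\cap C|$. By \eqref{eq:res}, the set $W\cup(S\setminus C)$ is $u$-resolving. This proves the claim.

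Now let $S$ be a minimum resolving set. It is nonempty since $n\geq2$, so pick $u\in S$. Applied to the branch $V$ and the $u$-resolving set $S\setminus\{u\}$, the claim gives a $u$-resolving set $W\in\mathcal{T}_u(V)$ with $|W|\leq\md(G)-1$. The algorithm therefore outputs a resolving set of size $\md(G)$.

\paragraph{Running time.}
There are $n$ roots and at most $n$ branches for each. By Lemma~\ref{lem:count}, every table has at most $K$ entries. By Lemma~\ref{lem:top}~ii), every branch then has at most $2^\beta K^\beta$ candidates. A residual consists of at most $n^2$ subsets of $V$, so computing one, or comparing two, takes polynomial time. Each candidate is compared with at most $K$ stored entries. The total time is
\[
2^\beta K^{\beta+1}\cdot n^{O(1)}=2^{2^{(\Delta+1)^{O(\ell)}}}\cdot n^{O(1)}.\qedhere
\]
\end{proof}

\section{Conclusions}

We have derived the theorem of Belmonte, Fomin, Golovach and Ramanujan from a bound on the number of residuals of a branch. The algorithm needs neither a tree decomposition nor the value of $\ell$, and it never computes a projection; these occur only in the analysis. With ``smallest'' replaced by ``of least weight'', the same proof finds a minimum-weight resolving set for nonnegative vertex weights. We made no attempt to optimize the constants, and we do not know whether the dependence on the parameters can be lowered to $2^{(\Delta+1)^{O(\ell)}}$.

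\begin{thebibliography}{99}

\bibitem{BFGR}
R.~Belmonte, F.~V. Fomin, P.~A. Golovach and M.~S. Ramanujan.
Metric dimension of bounded tree-length graphs.
\emph{SIAM J. Discrete Math.} 31(2):1217--1243, 2017. Our comparisons refer to the version arXiv:1602.02610.

\bibitem{Benoit}
T.~Benoit.
Metric Dimension is NP-complete on graphs of treewidth two.
arXiv:2610.21133, 2026.

\bibitem{BP}
\'E.~Bonnet and N.~Purohit.
Metric dimension parameterized by treewidth.
In \emph{IPEC 2019}, LIPIcs 148, 5:1--5:15, 2019.

\bibitem{BDP}
N.~Bousquet, Q.~Deschamps and A.~Parreau.
Metric dimension parameterized by treewidth in chordal graphs.
arXiv:2303.10646, 2023.

\bibitem{BCD}
A.~Brandst\"adt, V.~Chepoi and F.~F. Dragan.
Distance approximating trees for chordal and dually chordal graphs.
\emph{J. Algorithms} 30:166--184, 1999.

\bibitem{COS}
D.~Chakraborty, S.~Ordyniak and S.~Siebertz.
Metric dimension parameterized by bag-connected treewidth and bag-connected pathwidth.
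arXiv:2611.09733, 2026.

\bibitem{CD}
V.~Chepoi and F.~F. Dragan.
A note on distance approximating trees in graphs.
\emph{European J. Combin.} 21:761--766, 2000.

\bibitem{DG}
Y.~Dourisboure and C.~Gavoille.
Tree-decompositions with bags of small diameter.
\emph{Discrete Math.} 307:2008--2029, 2007.

\bibitem{DF}
R.~G. Downey and M.~R. Fellows.
\emph{Fundamentals of Parameterized Complexity}.
Springer, 2013.

\bibitem{Dragan}
F.~F. Dragan.
Graph parameters that are coarsely equivalent to tree-length.
arXiv:2502.00951, 2025.

\bibitem{FMNPV}
F.~Foucaud, G.~B. Mertzios, R.~Naserasr, A.~Parreau and P.~Valicov.
Identification, location-domination and metric dimension on interval and permutation graphs. II. Algorithms and complexity.
\emph{Algorithmica} 78:914--944, 2017.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}.
Freeman, 1979.

\bibitem{HM}
F.~Harary and R.~A. Melter.
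On the metric dimension of a graph.
\emph{Ars Combin.} 2:191--195, 1976.

\bibitem{HN}
S.~Hartung and A.~Nichterlein.
On the parameterized and approximation hardness of metric dimension.
In \emph{CCC 2013}, 266--276, 2013.

\bibitem{KRR}
S.~Khuller, B.~Raghavachari and A.~Rosenfeld.
Landmarks in graphs.
\emph{Discrete Appl. Math.} 70:217--229, 1996.

\bibitem{LP}
S.~Li and M.~Pilipczuk.
Hardness of metric dimension in graphs of constant treewidth.
arXiv:2102.09791, 2021.

\bibitem{STV}
S.~H. S{\ae}ther, J.~A. Telle and M.~Vatshelle.
Solving MaxSAT and \#SAT on structured CNF formulas.
arXiv:1402.6485, 2014.

\bibitem{Slater}
P.~J. Slater.
Leaves of trees.
\emph{Congr. Numer.} 14:549--559, 1975.

\end{thebibliography}

\end{document}
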